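\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\AP}{{\mathcal{AP}}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[A Cantor set of aperiodic levels]{A Cantor set of energy levels
without periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct proper $C^\infty$-smooth Hamiltonians, on symplectic manifolds
of bounded Hofer--Zehnder capacity, whose regular values without periodic
orbits form a Cantor set. Examples exist in every even dimension greater
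than four. For this class of manifolds, this answers questions of Ginzburg
on the exceptional set in the almost existence theorem.
\end{abstract}

\maketitle

\section{Introduction}

A regular value of a proper Hamiltonian $H$ is \emph{aperiodic} if its
level is non-empty and carries no periodic orbit. In \cite{Gi3}, Ginzburg
asked how large the set $\AP_H$ of such values can be on a manifold of
\emph{bounded capacity}, i.e., a manifold whose relatively compact open
subsets have finite Hofer--Zehnder capacity. In \cite{Gi4} he asked, more
specifically, whether aperiodic levels can accumulate on a regular level,
with or without periodic orbits, and whether $\AP_H$ can be a Cantor set.
We show that all three phenomena occur for $C^\infty$-smooth Hamiltonians
on manifolds of bounded capacity. In finite smoothness, $\AP_H$ can even
have positive Hausdorff dimension. Among our manifolds are the phase space
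of a charge on $T^3$ in a constant magnetic field and a product of four
two-spheres with generic areas.

Functions on $\R^{2n}$ with an aperiodic value are known as counterexamples
to the Hamiltonian Seifert conjecture. For $2n\geq 6$ they were found by
Ginzburg, \cite{Gi1,Gi2}, Herman, \cite{He}, and Kerman, \cite{Ke}. A
$C^2$-smooth example on $\R^4$ is due to Ginzburg and G\"urel, \cite{GG},
who built on the work of Schweitzer, \cite{Sc}, and G.~Kuperberg,
\cite{Ku}. The method of \cite{GG} is our starting point. These
constructions treat one level at a time and yield discrete sets of
aperiodic values, which may accumulate only at critical values; see
\cite{Gi3,Gi4}. To our knowledge, no example with a regular accumulation
point was known on any manifold of bounded capacity.

It is the capacity assumption that makes the problem non-trivial. Under
this assumption $\AP_H$ has zero measure, by the almost existence theorem
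of Hofer, Zehnder and Struwe, \cite{HZ,St}. Without it, $\AP_H$ can contain
an interval. This happens on Zehnder's irrational tori, \cite{Ze}, and on
many other closed manifolds, \cite{Us}. Multiplying such a torus by
$\R^{2l}$ restores bounded capacity, \cite{FHV}, and our result is that a
Cantor set of aperiodic values is still possible on the product.

The problem is posed in \cite{Gi3} for all manifolds of bounded capacity,
but both \cite{Gi3} and \cite{Gi4} give most attention to $\R^{2n}$. Our
method does not reach $\R^{2n}$, and we do not settle that case.

\section{Main Results}
\label{sec:main}

Let $B$ be a symplectic manifold and let $x\colon B\to\R$ be a proper
smooth function which takes the value zero. We call $(B,x)$ a \emph{Zehnder
pair} if the Hamiltonian flow of $x$ has neither fixed points nor periodic
orbits in $\{|x|\leq 2\}$. For such a pair and $l\geq 1$, equip
$W=\R^{2l}\times B$ with the product symplectic form and set
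$$
H_0(z,b)=|z|^2+x(b)^2-1 .
$$

\begin{Example}
Let $B=\R^{2m}/\Z^{2m}$, $m\geq 2$, carry a constant symplectic form for
which the vector dual to $dq_1$ is not proportional to an integer vector.
With $x=3\sin 2\pi q_1$, this is a Zehnder pair. The manifold $W$ has
bounded capacity; see \cite{FHV} and \cite[Section 2]{Gi3}.
\end{Example}

\begin{Example}
\label{ex:magn}
Let $T^3=\R^3/\Lambda$, where the lattice $\Lambda$ meets the $q_3$-axis
only at the origin. The form $\omega=\sum dp_i\wedge dq_i+dq_1\wedge dq_2$
on $T^*T^3$ describes a charge in a constant magnetic field. Since
$$
\omega=dp_2\wedge dp_1+d(q_1+p_2)\wedge d(q_2-p_1)+dp_3\wedge dq_3,
$$
we have $T^*T^3=\R^2\times B$, where $B=T^3\times\R$ and $x=p_3$ form a
Zehnder pair. Here $H_0=|p|^2-1$ is essentially the kinetic energy. Bounded
subsets of $B$ embed into linear four-tori, so the capacity is again
bounded.
\end{Example}

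\begin{Theorem}
\label{thm:main}
Let $(B,x)$ be a Zehnder pair and let $A\subset\R$ be a bounded nowhere
dense $G_\delta$-set. There exists a proper $C^\infty$-function $H$ on
$W=\R^{2l}\times B$ such that $\AP_H$ is the image of $A$ under an
increasing homeomorphism of $\R$, and the closure of $\AP_H$ consists of
regular values. The function $H$ can be taken arbitrarily $C^0$-close to
$H_0$ and obtained from $H_0$ by a compactly supported smooth isotopy of
$W$.
\end{Theorem}

Taking as $A$ a Cantor set, or a convergent sequence with or without its
limit, we answer the three questions above.

\begin{Theorem}
\label{thm:three}
Each of the following holds for some proper $C^\infty$-function $H$ on $W$:
\begin{enumerate}
\item[(i)] $\AP_H$ is a Cantor set;
\item[(ii)] aperiodic levels accumulate on a regular level without periodic
orbits;
\item[(iii)] aperiodic levels accumulate on a regular level with periodic
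orbits.
\end{enumerate}
\end{Theorem}

In finite smoothness the Cantor set can be made thicker.

\begin{Theorem}
\label{thm:dim}
For every integer $r\geq 2$ there exists a proper $C^r$-function $H$ on $W$
such that $\AP_H$ is a Cantor set of Hausdorff dimension at least $c/r$,
where $c>0$ depends only on $l$.
\end{Theorem}

The construction can also be placed inside many closed manifolds.

\begin{Theorem}
\label{thm:closed}
Let $(M,\omega)$ be a closed connected symplectic manifold with
$\dim M\geq 8$. Assume that there are classes $S_1,S_2\in\pi_2(M)$ with
$c_1(S_1)=c_1(S_2)=0$ whose areas are linearly independent over
${\mathbb Q}$. Then, for every $A$ as in Theorem \ref{thm:main}, there is a
$C^\infty$-function $H$ on $M$ such that $\AP_H$ is the image of $A$ under
an increasing homeomorphism of $\R$, and the closure of $\AP_H$ consists of
regular values.
\end{Theorem}

This applies to $(S^2)^4$ with rationally independent areas of the factors,
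a manifold of finite capacity, \cite{Lu}. After an arbitrarily small
perturbation of $\omega$, it applies to every closed simply connected $M$
with $\dim M\geq 8$ and $b_2(M)\geq 3$.

In Example \ref{ex:magn}, our Hamiltonians depend only on the momentum $p$.
Within this class, the next result shows that the order $1/r$ in Theorem
\ref{thm:dim} is correct, and that a smooth example must have dimension
zero.

\begin{Proposition}
\label{prop:upper}
In Example \ref{ex:magn}, let $H=h(p)$, where $h$ is a proper
$C^r$-function on $\R^3$ and $r\geq 2$. Then $\AP_H$ has Hausdorff
dimension at most $6/r$.
\end{Proposition}

\begin{Remark}
Let $B=T^*S^1$ and let $x$ be the momentum. This is not a Zehnder pair, but
a periodic orbit is contractible exactly when its drift, defined in Section
\ref{sec:plug}, is zero. Hence our proof gives Theorems
\ref{thm:main}--\ref{thm:dim} for the set of regular values without
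\emph{contractible} periodic orbits. Here $W$ is exact and may have
dimension four. Almost all of the levels carry contractible periodic
orbits; see \cite{FGS}.
\end{Remark}

Let us describe the idea of the proof. In \cite{GG}, a semi-plug is the
graph of a function $K$ which is monotone in one variable, with derivative
vanishing exactly on $\{0\}\times{\mathfrak D}$, where ${\mathfrak D}$ is a
Denjoy continuum. Monotonicity forces every trajectory either to cross the
semi-plug or to be trapped. The smoothness of $K$ comes from a very slowly
convergent series, and a mirror image of the semi-plug undoes its effect on
the trajectories that cross. We keep these three ingredients, but place the
Cantor set in the energy direction: it consists of critical values of $K$.

In our setting, the mirror cancellation cannot be exact on a non-discrete
set of levels (Remark \ref{rmk:mirror}). We replace it by an inequality.
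The function $x$ is a first integral. Trajectories with $x=0$ are trapped,
and the plug pushes all others along the flow of $x$, in the direction
given by the sign of $x$. The inequality resembles the one in Alexandrov's
method of moving planes. To obtain it, we enlarge the set of critical
values of $K$ until it is invariant under one-sided reflections in all
points of the Cantor set.

In Section \ref{sec:plug} we build the plug and prove Theorems
\ref{thm:main} and \ref{thm:dim}, taking $K$ for granted. This function is
constructed in Section \ref{sec:K} from a pair of sets found in Section
\ref{sec:sets}. Theorem \ref{thm:closed} and Proposition \ref{prop:upper}
are proved in Section \ref{sec:rest}.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:dim}: The Plug}
\label{sec:plug}

We define Hamiltonian vector fields by $i_{X_H}\omega=-dH$ and write
$F(z)=|z|^2-1$. The non-constant orbits of $F$ are the Hopf circles. Fix an
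even smooth function $\chi\colon\R\to[0,1]$ which is supported in $(-1,1)$,
equal to $1$ on $[-1/2,1/2]$, and non-increasing on $[0,\infty)$.

The analytic input is the following result, proved in Section \ref{sec:K}.

\begin{Proposition}
\label{prop:K}
For every $\eps>0$ there exist a Cantor set $Z_0\subset(-\eps,\eps)$, a
compact set $C\supset Z_0$, and a sequence $x_j\in(0,\eps/2)$ decreasing to
zero, with the following property. For every $\eta>0$ there is a continuous
function $u(t,\rho)$ on $\R^2$, non-decreasing in $\rho$ and smooth outside
$\{0\}\times C$, such that
\begin{enumerate}
\item[K1.] $u=0$ for $|t|\geq 1$, the derivative $\p_tu$ exists and is
continuous on $\R^2$, and $|u|\leq\eta$, $|\p_tu|\leq\eta$;
\item[K2.] the inverse $\rho=K(t,y)$ of the map
$\rho\mapsto y=\rho+u(t,\rho)$ is $C^\infty$ in $(t,y)$, and $dK=0$ at the
points where $t=0$ and $K\in C$;
\item[K3.] the function $g=\p_\rho u$ satisfies
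$g(t,E+x)\leq g(t,E-x)$ for $E\in Z_0$ and $x>0$, whenever both points are
outside $\{0\}\times C$;
\item[K4.] $E\pm x_j\notin C$ and $g(t,E+x_j)=g(t,E-x_j)$ for all
$E\in Z_0$, all $j$, and all $t$.
\end{enumerate}
If $K$ is only required to be $C^r$, then $Z_0$ can be chosen of Hausdorff
dimension at least $c/r$, where $c>0$ depends only on $\eps$.
\end{Proposition}

At all points other than those named in (K2), we have
$\p_yK=(1+g)^{-1}>0$ and $\p_tK=-\p_tu\,\p_yK$. Thus, everywhere,
\begin{equation}
\label{eq:dK}
0\leq\p_yK\leq 1\quad\text{and}\quad|\p_tK|\leq\eta .
\end{equation}

\begin{Remark}
\label{rmk:mirror}
Condition (K3) replaces the entrance--exit condition of \cite{GG}. If it
were always an equality, then for $t\neq0$ the function $g(t,\cdot)$ would
be symmetric about every point of $Z_0$. It would then have arbitrarily
small periods, and so be constant.
\end{Remark}

Next we choose places for the plugs. A \emph{box} is a compact subset
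$P=[-a,a]^2\times D$ of $\R^{2l}$ with coordinates $(\theta,I,w)$ in which
$F=I$ and the symplectic form is $dI\wedge d\theta+\omega_D$. Here
$(D,\omega_D)$ is a closed symplectic disc of dimension $2l-2$. In a box,
$X_F=\p_\theta$.

\begin{Lemma}
\label{lemma:boxes}
There exist $a\in(0,1/2)$, finitely many disjoint boxes
$P_i=[-a,a]^2\times D_i$, smooth functions $f_i\geq0$ on $D_i$ equal to $1$
near $\p D_i$, and a complex line $L\subset\R^{2l}$ such that for all small
$\eps>0$
\begin{enumerate}
\item[B1.] every Hopf circle in $\{|F|\leq3\eps\}$ meets the open set
$$
O=\bigcup_i\{(\theta,I,w)\in\operatorname{int}P_i\mid w\notin\supp f_i\};
$$
\item[B2.] the circles $\gamma_c=L\cap\{F=c\}$, $|c|\leq3\eps$, meet $P_i$
only at points with $w\notin\supp f_i$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $l=1$, take one box, with $D$ a point and $f=0$. Let $l\geq2$. Choose
finitely many closed discs of codimension one in the sphere $\{F=0\}$,
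transverse to the flow, whose interiors meet every Hopf circle.

We make the discs disjoint by a standard argument; cf.\ \cite{Wi}. Suppose
that several of them are already disjoint, and let $D$ be the next one. By
transversality, each point of $D$ has a disc neighborhood, in a slight
extension of $D$, which the flow moves off the earlier discs for an open
set of small times. Cover $D$ by the interiors of finitely many such
neighborhoods and move them by pairwise distinct small times. Their images
replace $D$.

Let $D_i$ be the resulting discs. Extend $D_i$ to a hypersurface in
$\R^{2l}$ transverse to $X_F$, and let $\theta$ be the flow time from this
hypersurface. The Hamiltonian flows of $F$ and $\theta$ commute. Applied to
$D_i$, they give box coordinates, and for small $a$ the boxes are disjoint.

For dimension reasons, some Hopf circle $\gamma_0=L\cap\{F=0\}$ misses
$\bigcup\p D_i$. If the functions $f_i$ are supported close enough to
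$\p D_i$, then (B1) and (B2) hold on $\{F=0\}$, by compactness. Both
conditions persist on nearby levels.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:dim}]
Fix the boxes and a small $\eps>0$, and take $Z_0$, $C$ and $x_j$ from
Proposition \ref{prop:K}. Given any $G_\delta$-subset $Z\subset Z_0$, we
will construct a function $H$, as smooth as $K$, with $\AP_H=Z$.

For Theorem \ref{thm:dim}, take $Z=Z_0$. For Theorem \ref{thm:main}, note
that $\bar A$ lies in a Cantor set. (Add two points to $\bar A$, and then
insert an affine copy of the middle-third set spanning each bounded gap.)
An increasing homeomorphism of $\R$ carries this Cantor set onto $Z_0$, and
we let $Z$ be the image of $A$.

\smallskip
\emph{Step 1: Two auxiliary functions.}
Let $Q=[-2\eps,2\eps]^2$ be a square in the $(E,x)$-plane. Choose a smooth
function $e(E,x)\geq0$, even in $x$, which equals $1$ outside $Q$ and
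vanishes exactly on $Z_0\times[-\eps,\eps]$.

Write $Z_0\smallsetminus Z=\bigcup_jY_j$ with $Y_j$ compact. The set
$$
(\R\times\{0\})\cup\bigcup_j\big(Y_j\times\{\pm x_j\}\big)
$$
is closed. Hence it is the zero set of a smooth function $v\geq0$, even in
$x$, and we may assume that $v\leq1$ and $|\p_Ev|\leq1$ on $Q$. Set
$$
\psi(E,x)=x^2-\chi(E/2\eps)\,\chi(x/\eps)
\int_0^x2\xi\,\big(1-v(E,\xi)\big)\,d\xi .
$$
Then $\psi$ is even in $x$ and $0\leq\psi\leq x^2$. Furthermore,
$\psi=x^2$ if $|x|\geq\eps$ or $|E|\geq2\eps$, and $\p_E\psi=O(\eps)$. For
$E\in Z_0$ and $x>0$, we have
$$
\p_x\psi=2x\big(1-\chi(x/\eps)\big)+2x\,\chi(x/\eps)\,v
-\eps^{-1}\chi'(x/\eps)\int_0^x2\xi(1-v)\,d\xi .
$$
All three terms are non-negative. It follows that
\begin{equation}
\labell{eq:psi}
\begin{aligned}
x\,\p_x\psi(E,x)&>0 &&\text{for $E\in Z$ and $x\neq0$},\\
\p_x\psi(E,x_j)&=0 &&\text{for $E\in Y_j$}.
\end{aligned}
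\end{equation}
We take first $\eps$ and then $\eta$ so small that
\begin{equation}
\label{eq:small}
|\p_E\psi|\leq\tfrac14,\qquad
2\eta|\p_Ee|\leq\tfrac14,\qquad
\eta|\p_xe|<\eps,\qquad
2\eps+4\eps^2+2\eta<\tfrac a2 .
\end{equation}
One more smallness condition on $\eta$ appears in Step 4.

\smallskip
\emph{Step 2: The definition of $H$.}
For $z$ outside the boxes, put $R(z,E,x)=E-\psi(E,x)$. In a box, dropping
the index $i$, put
$$
R=E-\psi(E,x)+u(t_+,E+x)+u(t_-,E-x),
$$
where
$$
t_\pm=(4\theta/a\mp2)^2+f(w)+e(E,x).
$$
The last two terms of $R$ are the semi-plug and its mirror image. The term
with $t_\pm$ vanishes unless $\pm\theta\in(a/4,3a/4)$.

The function $u$ is bounded and non-decreasing in $\rho$. By (K1) and
\eqref{eq:small}, the map $E\mapsto R$ is therefore a homeomorphism of $\R$
whose difference quotients are at least $1/2$. Let $E=h(z,x)$ be the unique
solution of
\begin{equation}
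\label{eq:h}
F(z)=R(z,E,x),
\end{equation}
and set $H(z,b)=h(z,x(b))$.

Let us check that $h$ is as smooth as $K$. The solution $E=h_1(z,x)$ of
$F(z)=E-\psi(E,x)$ is smooth. Near the boundary of a box it also solves
\eqref{eq:h}, because there $t_\pm\geq1$. This is clear near $\theta=\pm a$
and near $\p D$. For $|I|>a/2$, it holds because $(h_1,x)\notin Q$, by
\eqref{eq:small}. Thus $h=h_1$ outside the boxes and near their boundaries.
In the part $\pm\theta>-a/4$ of a box, \eqref{eq:h} is equivalent to
\begin{equation}
\label{eq:hK}
E\pm x-K\big(t_\pm,\,I+\psi(E,x)\pm x\big)=0 .
\end{equation}
By \eqref{eq:dK} and \eqref{eq:small}, the $E$-derivative of the left hand
side is at least $1/2$. Smoothness now follows from the implicit function
theorem.

Call $(z,x)$ a \emph{core point} if $z$ lies in a box and, for $E=h(z,x)$
and one of the two signs, $t_\pm=0$ and $E\pm x\in C$. By \eqref{eq:hK} and
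(K2),
\begin{equation}
\label{eq:core}
dh=\mp dx\ \text{ at core points},\qquad
\p_Ih>0\ \text{ at all other points of a box}.
\end{equation}

For $(E,x)\notin Q$, equation \eqref{eq:h} reads $F=E-x^2$. Hence $H=H_0$
outside the compact set $N=\{|H_0|\leq2\eps,\ |x|\leq2\eps\}$, and
$|H|\leq2\eps$ on $N$. In particular, $H$ is proper and
$|H-H_0|\leq4\eps$.

The function $H$ has no critical points in $N$. Outside the boxes this
holds because $dF\neq0$, and inside it follows from \eqref{eq:core} and
$dx\neq0$. At the remaining points of a level $|E|\leq2\eps$, we have
$H=H_0$ and $2\eps<|x|\leq2$. So all of these levels are regular.

Finally, for $\sigma\in[0,1]$, replace $t_\pm$ by $t_\pm+\sigma$ and $\psi$
by $(1-\sigma)\psi+\sigma x^2$. The same argument gives a family $H^\sigma$
joining $H$ to $H_0$, constant outside $N$ and without critical points in
$N$. In the $C^\infty$ case, the vector field
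$-\p_\sigma H^\sigma\,\nabla H^\sigma/|\nabla H^\sigma|^2$, extended by
zero outside $N$, generates the isotopy required in Theorem \ref{thm:main}.

\smallskip
\emph{Step 3: The drift.}
The function $x$ is a first integral of $H$. A trajectory of $H$ has the
form $\big(z(s),\varphi^{\Delta(s)}(b)\big)$, where $z(s)$ is a trajectory
of $h(\cdot,x)$, the flow $\varphi$ is the Hamiltonian flow of $x$ on $B$,
and
$$
\Delta(s)=\int_0^s\p_xh\big(z(s'),x\big)\,ds'
$$
is the \emph{drift}. Since $(B,x)$ is a Zehnder pair, a trajectory with
$|x|\leq2$ closes up in time $T$ if and only if $z(T)=z(0)$ and
$\Delta(T)=0$.

Fix $(E,x)\in Q$. The fixed points of $h(\cdot,x)$ on the level $E$ are
exactly the core points. Near any other point, $R$ is smooth and we may use
the new time $d\tau=ds/\p_ER$. Differentiating \eqref{eq:h}, we see that
$dz/d\tau=X_F$ outside the boxes, while in a box
\begin{equation}
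\label{eq:flow}
I=R,\qquad \frac{d\theta}{d\tau}=1,\qquad
\frac{dw}{d\tau}=-\nu X_f .
\end{equation}
Here $\nu=\p_tu(t_+,E+x)+\p_tu(t_-,E-x)$, so that $|\nu|\leq2\eta$. We set
$\nu=0$ outside the boxes. In both cases, $d\Delta=-\p_xR\,d\tau$.

Consider a non-constant closed orbit of $h(\cdot,x)$ on the level $E$. It
contains no core points. Inside a box, $\theta$ increases, $|I|<a/2$, the
value $f(w)$ is constant, and $w$ does not move if it is near $\p D$. So
each visit to a box is a complete crossing from $\theta=-a$ to $\theta=a$.
The number $t_0=f(w)+e(E,x)$ is constant during the crossing. Since the
orbit passes through $\theta=\pm a/2$,
\begin{equation}
\label{eq:nocore}
t_0=0\quad\text{implies}\quad E+x\notin C\ \text{ and }\ E-x\notin C .
\end{equation}
Substituting $\xi=4\theta/a\mp2$ in the two semi-plugs, we find that the
drift over one period is
\begin{equation}
\label{eq:drift}
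\begin{split}
\Delta={}&\oint\big(\p_x\psi-\nu\,\p_xe\big)\,d\tau\\
&+\frac a4\sum_{\text{crossings}}\int_{-1}^1
\big[g(\xi^2+t_0,E-x)-g(\xi^2+t_0,E+x)\big]\,d\xi .
\end{split}
\end{equation}

\smallskip
\emph{Step 4: The levels $E\in Z$ are aperiodic.}
Suppose that such a level carries a periodic orbit, and let $z(s)$ be its
projection to $\R^{2l}$. The drift over a period is zero. This rules out
$|x|>2\eps$, for then $\p_xh=2x$. Thus $(E,x)\in Q$. It also rules out
constant $z(s)$, for then $\p_xh=\mp1$ by \eqref{eq:core}. Hence
\eqref{eq:drift} applies.

Assume that $x\neq0$. By (K3), each integral in the sum is zero or has the
sign of $x$. The first integrand has strictly the sign of $x$. Indeed, for
$|x|\leq\eps$ we have $\p_xe=0$, since $e$ attains its minimum, and
\eqref{eq:psi} applies. For $|x|\geq\eps$, we have $\p_x\psi=2x$ and
$|\nu\,\p_xe|<2\eps$. So $\Delta\neq0$, a contradiction.

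Assume now that $x=0$. Outside the boxes, $z$ moves on the sphere
$\{F=E\}$. Inside the boxes, project $z$ to this sphere by
$(\theta,I,w)\mapsto(\theta,E,w)$. By \eqref{eq:flow}, we obtain a curve,
defined for all $\tau$, whose velocity differs from $X_F$ by $O(\eta)$.
During one period of the flow of $F$, this curve stays $O(\eta)$-close to a
Hopf circle. The constants here depend only on the data of Lemma
\ref{lemma:boxes}.

By (B1) and compactness, there is $\delta>0$ such that each Hopf circle in
$\{|F|\leq3\eps\}$ contains a point whose $\delta$-neighborhood lies in
$O$. Therefore, if $\eta$ is small enough, the orbit crosses some box with
$f(w)=0$. As $e(E,0)=0$, this crossing has $t_0=0$. Since
$E\in Z_0\subset C$, this contradicts \eqref{eq:nocore}.

\smallskip
\emph{Step 5: All other levels carry periodic orbits.}
The minimum of $H$ is $-1$. Let $E>-1$ and $E\notin Z$. Note that $x$ takes
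all values in $[-2,2]$, because it is proper and has no critical values
there. If $|E|>2\eps$, any point of the level with $x=0$ is periodic.

Let $|E|\leq2\eps$. If $E\notin Z_0$, set $x=0$. Otherwise $E\in Y_j$ for
some $j$, and we set $x=x_j$. There are no core points with these values of
$E$ and $x$: in the first case $e(E,0)>0$, and in the second case (K4)
applies. Take the circle $\gamma_c$ with $c=E-\psi(E,x)$. Replace each of
its arcs $\{I=c,\ w=w_0\}$ in a box by the arc $\{I=R,\ w=w_0\}$. By (B2),
$X_f(w_0)=0$. So, by \eqref{eq:flow}, the result is a closed orbit of
$h(\cdot,x)$.

Every term in \eqref{eq:drift} vanishes for this orbit. When $x=0$, this is
because $\psi$ and $e$ are even in $x$. When $x=x_j$, it follows from
\eqref{eq:psi}, (K4), and $\p_xe(E,x_j)=0$. Thus the level carries a
periodic orbit, and $\AP_H=Z$.
\end{proof}

\section{Proof of Proposition \ref{prop:K}}
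\label{sec:K}

We treat the two smoothness classes together. Let $n$ be a large integer.
For $k\geq0$, set
$$
\text{(a)}\quad\mu_k=\exp\sqrt k
\qquad\text{or}\qquad
\text{(b)}\quad\mu_k=16^{25k/n}.
$$
Case (a) will give $K\in C^\infty$, and case (b) will give $K\in C^r$ when
$25r<n$. In both cases the sequences $\mu_k$ and $16^k/\mu_k$ are
increasing. The following lemma is proved in Section \ref{sec:sets}.

\begin{Lemma}
\label{lemma:sets}
In either case, for every sufficiently large $n$, there are a Cantor set
$Z_0$ and a compact set $C$ with
$Z_0\subset C\subset[-16^{-n},16^{-n}]$ such that
\begin{enumerate}
\item[C1.] if $E\in Z_0$, $c\in C$ and $c\geq E$, then $2E-c\in C$;
\item[C2.] for every $p$, the set $\{\dist(\cdot,C)\leq2\cdot16^{-k}\}$ has
measure $O(k^{-p}16^{-k}\mu_k)$;
\item[C3.] there is an increasing sequence of integers $p_j\geq n$ such
that $x_j=4\cdot16^{-p_j}$ satisfies
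$x_j/2\leq\dist(E\pm x_j,C)\leq x_j$ for all $E\in Z_0$.
\end{enumerate}
In case \textup{(b)}, the Hausdorff dimension of $Z_0$ is at least
$1/(4n)$.
\end{Lemma}

Let $n_0=n_0(\eps)$ be so large that the lemma holds for $n\geq n_0$ and
$8\cdot16^{-n_0}<\eps$. We take $n=n_0$ in case (a) and $n=\max(n_0,26r)$
in case (b). This gives the dimension bound in the proposition.

\smallskip
\emph{Step 1: A regularized distance to $C$.}
Put $d=0$ on $C$. On a component $(\alpha,\beta)$ of $\R\smallsetminus C$,
define $d$ by
$$
\frac1{d(\rho)}=\frac1{\rho-\alpha}+\frac1{\beta-\rho},
$$
omitting the term corresponding to an infinite end-point. Then
$\dist(\cdot,C)/2\leq d\leq\dist(\cdot,C)$. We claim that
\begin{equation}
\label{eq:refl}
d(E-x)\leq d(E+x)\quad\text{for $E\in Z_0$ and $x>0$}.
\end{equation}
This is clear if $E-x\in C$, so assume otherwise. By (C1), $E+x\notin C$.
Let $(\alpha,\beta)$ be the component containing $E+x$. Then
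$\alpha\geq E$, since $E\in C$. By (C1) again, the finite end-points of
$(2E-\beta,2E-\alpha)$ belong to $C$. Hence this interval contains the
component of $E-x$, and \eqref{eq:refl} follows.

On each component, $d$ is a polynomial of degree at most two with
$|d'|\leq1$ and $|d''|\leq1/(2d)$. The function $\chi_k=\chi(16^kd)$ equals
$1$ where $d\leq16^{-k}/2$, and elsewhere $|d''|\leq16^k$. Thus $\chi_k$ is
smooth on $\R$, and $\chi_k^{(j)}=O(16^{jk})$ for every $j$.

\smallskip
\emph{Step 2: The definition of $u$.}
For $k\geq1$, choose smooth functions $\beta_k\colon\R\to[0,1]$ equal to
$1$ for $|t|\leq1/(k+1)$ and to $0$ for $|t|\geq1/k$, with
$\beta_k^{(i)}=O(k^{2i})$ for every $i$. Set
$$
u(t,\rho)=\eta'\sum_{k\geq1}\frac{16^k}{\mu_k}\,\beta_k(t)
\int_0^\rho\chi_k(\xi)\,d\xi .
$$
By (C2), this series and all of its $t$-derivatives converge uniformly on
$\R^2$ to bounded functions. This gives (K1) when $\eta'>0$ is small.

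Near a point of $\Omega=\R^2\smallsetminus(\{0\}\times C)$, all but
finitely many terms are independent of $\rho$. Hence $u$ is smooth on
$\Omega$, and there
$$
g(t,\rho)=\eta'\sum_{k\geq1}\frac{16^k}{\mu_k}\,\beta_k(t)\,
\chi\big(16^kd(\rho)\big).
$$
For fixed $t$, this is a non-increasing function of $d(\rho)$. So (K3)
follows from \eqref{eq:refl}. By (C3), both numbers $d(E\pm x_j)$ lie in
$[16^{-p_j},4\cdot16^{-p_j}]$. Therefore $\chi_k(E\pm x_j)$ equals $1$ for
$k<p_j$ and $0$ for $k\geq p_j$. This proves (K4).

\smallskip
\emph{Step 3: The smoothness of $K$.}
The map $\Theta(t,\rho)=(t,\rho+u(t,\rho))$ is a homeomorphism of the plane
and a diffeomorphism on $\Omega$. Hence $K$ is continuous, and it is smooth
outside the compact subset $\Theta(\{0\}\times C)$ of the line $t=0$. We
estimate its derivatives in the coordinates $(t,\rho)$ on $\Omega$. In
these coordinates $K=\rho$, and the partial derivatives with respect to
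$(t,y)$ become
$$
D_y=(1+g)^{-1}\p_\rho\quad\text{and}\quad D_t=\p_t-(\p_tu)\,D_y .
$$

Let $\kappa(t,\rho)$ be the number of integers $k\geq1$ such that
$|t|\leq1/k$ and $d(\rho)\leq16^{-k}$. It is finite on $\Omega$ and tends
to infinity as $(t,\rho)$ approaches $\{0\}\times C$. Given a positive
sequence $w_k$, say that a smooth function $\phi$ on $\Omega$ has
\emph{weight} $w_\kappa$ if, for all $i,j\geq0$, there is a polynomial
$\Pi$ such that
$$
|\p_t^i\p_\rho^j\phi|\leq\Pi(\kappa)\,16^{j\kappa}\,w_\kappa
\quad\text{on }\Omega .
$$
Weights multiply under products. The operator $\p_t$ preserves weights, and
$\p_\rho$ multiplies them by $16^\kappa$.

Near a given point of $\Omega$, the terms of $g$ with $k>\kappa$ vanish.
Hence $1+g$ has weight $16^\kappa/\mu_\kappa$. If $\kappa\geq2$, then
$\beta_{\kappa-1}(t)=\chi_{\kappa-1}(\rho)=1$. It follows that $1+g$ is
bounded from below on $\Omega$ by a positive multiple of
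$16^\kappa/\mu_\kappa$. By the quotient rule, $(1+g)^{-1}$ has weight
$16^{-\kappa}\mu_\kappa$.

The function $\p_tu$ has weight $1$. Indeed, its $t$-derivatives are
bounded, by Step 2, and $\p_\rho\p_tu=\p_tg$ has weight
$16^\kappa/\mu_\kappa\leq16^\kappa$.

Consequently, $D_yK$ and $D_tK$ have weight $16^{-\kappa}\mu_\kappa$, and
each further application of $D_y$ or $D_t$ multiplies the weight by
$\mu_\kappa$. So every derivative of $K$ of order $s\geq1$ is bounded by
$$
\Pi(\kappa)\,16^{-\kappa}\mu_\kappa^{\,s}
$$
for some polynomial $\Pi$. This tends to zero as $\kappa\to\infty$, for
every $s$ in case (a) and for $25s<n$ in case (b). These derivatives
therefore extend continuously by zero to $\Theta(\{0\}\times C)$.

A continuous function on the plane is $C^1$ if it is $C^1$ outside a line
and its differential extends continuously. Applying this repeatedly, we
obtain (K2). \qed

\section{Proof of Lemma \ref{lemma:sets}}
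\label{sec:sets}

\emph{Step 1: The set $Z_0$.}
Put $\lambda_i=16^{-4^in}$ for $i\geq0$, so that
$\lambda_{i+1}=\lambda_i^4$. For $i\geq1$, let $m_i=2$ in case (a) and
$m_i=16^{4^i}=\lambda_i^{-1/n}$ in case (b). In both cases,
$M_i=m_1\cdots m_i$ satisfies $M_i\leq\lambda_i^{-2/n}$. Thus, for large
$n$ and all $i\geq0$,
\begin{equation}
\label{eq:tail}
\sum_{j>i}3M_j^2\lambda_j\leq3\sum_{j>i}\lambda_j^{1-4/n}
\leq\lambda_{i+1}^{3/4}=\lambda_i^3 .
\end{equation}
Define
$$
Z_0=\Big\{\sum_{i\geq1}\delta_i\lambda_i\ \Big|\
\delta_i\in\{0,\ldots,m_i-1\}\Big\}.
$$
By \eqref{eq:tail}, the digits $\delta_i$ of a point are unique, the order
on $Z_0$ is the lexicographic order of digits, and $Z_0$ is a Cantor set.

In case (b), give $Z_0$ the probability measure for which the digits are
independent and uniformly distributed. Consider an interval of length
$\ell\in[\lambda_{i+1},\lambda_i)$, where $i\geq1$. The points of $Z_0$ in
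it have at most two different strings of first $i$ digits. So the interval
has measure at most
$$
2/m_i=2\lambda_{i+1}^{1/(4n)}\leq2\ell^{1/(4n)} .
$$
By the mass distribution principle, $Z_0$ has Hausdorff dimension at least
$1/(4n)$.

\smallskip
\emph{Step 2: The set $C$.}
Consider all finite sequences $c_0,\ldots,c_s$, $s\geq0$, such that
$c_0\in Z_0$ and
$$
c_j=2E_j-c_{j-1}\quad\text{for some $E_j\in Z_0$ with $E_j\leq c_{j-1}$}.
$$
Let $C$ be the closure of the set of their last terms. Then $Z_0\subset C$.
Condition (C1) is trivial for $c=E$ and follows by approximation for $c>E$.

The main point is that $C$ is still small, because the reflections go in
one direction only. Indeed, $E_{j+1}\leq c_j\leq E_j$, so the sequence
$E_j$ is non-increasing. Furthermore,
$$
c_s=2\sum_{j=1}^s(-1)^{s-j}E_j+(-1)^sc_0 .
$$
Fix $i$. The string of the first $i$ digits of $E_j$ is monotone in $j$ and
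takes at most $M_i$ values. Hence $\{1,\ldots,s\}$ splits into at most
$M_i$ intervals on each of which the $i$-th digit of $E_j$ is constant. The
alternating sum of this digit over one such interval has absolute value
less than $m_i$. Collecting the coefficients of $\lambda_i$, we obtain,
regardless of $s$,
$$
c_s=\sum_{i\geq1}k_i\lambda_i,\quad\text{where $k_i\in\Z$ and
$|k_i|\leq2M_im_i+m_i\leq3M_i^2$}.
$$
By \eqref{eq:tail}, for every $i\geq0$,
\begin{equation}
\label{eq:cover}
\text{$C$ lies within distance $\lambda_i^3$ of a set of at most $N_i$
points of $\lambda_i\Z$},
\end{equation}
where $N_i=\prod_{j=1}^i7M_j^2$. For $i=0$, this set is $\{0\}$. In
particular, $C$ is compact and $C\subset[-16^{-n},16^{-n}]$.

\smallskip
\emph{Step 3: Conditions (C2) and (C3).}
Given $k\geq1$, let $i\geq0$ be the least integer with $4^in\geq k$. Then
$\lambda_i\leq16^{-k}$. By \eqref{eq:cover}, the set in (C2) has measure at
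most $6N_i16^{-k}$. If $i=0$, then $N_i=1$. Otherwise $4^i<4k/n$, and
$$
\begin{aligned}
N_i&=7^i2^{i(i+1)}\leq\exp\big(O(\log^2k)\big)&&\text{in case (a)},\\
N_i&\leq7^i16^{4(4+\cdots+4^i)}\leq16^{6\cdot4^i}\leq16^{24k/n}
&&\text{in case (b)}.
\end{aligned}
$$
In both cases, $N_i=O(k^{-p}\mu_k)$ for every $p$. This proves (C2).

Finally, let $p_j=2\cdot4^jn$, so that $x_j=4\lambda_j^2$. By
\eqref{eq:cover}, the distance from a point $E\in Z_0\subset C$ to any
point of $C$ is either at most $2\lambda_j^3$ or at least
$\lambda_j-2\lambda_j^3$. For large $n$, this implies (C3). \qed

\section{Proofs of Theorem \ref{thm:closed} and Proposition
\ref{prop:upper}}
\label{sec:rest}

\subsection{Proof of Theorem \ref{thm:closed}}
We use Gromov's $h$-principle in the following form; see \cite{Gr} and
\cite[Theorem 12.1.1]{EM}. Let $(B,\omega_B)$ be a symplectic manifold with
$\dim B\leq\dim M-4$, and let $\iota\colon B\to M$ be an embedding with
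$\iota^*[\omega]=[\omega_B]$. Assume that $d\iota$ is homotopic, through
injective bundle maps covering $\iota$, to a map which pulls $\omega$ back
to $\omega_B$. Then $\iota$ is isotopic to an embedding which pulls
$\omega$ back to $\omega_B$.

Put $\alpha=\omega(S_1)$ and $\beta=\omega(S_2)$. Equip
$B=(\R^3/\Z^3)\times\R$ with the symplectic form
$$
\omega_B=dq_1\wedge(\alpha\,dq_2+\beta\,dq_3)+dp\wedge dq_3 .
$$
The vector field $X_p=\p_{q_3}-(\beta/\alpha)\p_{q_2}$ has no closed
orbits.

Degree-one maps from the $(q_1,q_2)$-torus and the $(q_1,q_3)$-torus to
$S^2$ give a map $T^3\to S^2\times S^2$. By cellular approximation, it is
homotopic to a map into $S^2\vee S^2$. Composing with $S_1\vee S_2$, we get
a map $\iota\colon T^3\to M$ with $\iota^*[\omega]=[\omega_B]$ and
$\iota^*c_1=0$. Since $\dim M\geq8$, we may assume that $\iota$ is an
embedding. Its normal bundle has a nowhere vanishing section, so $\iota$
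extends to an embedding of $B$.

A complex vector bundle with $c_1=0$ over a three-dimensional complex is
trivial. Hence $\iota^*TM$ is symplectically trivial, as is $TB$, and there
is a bundle map $TB\to\iota^*TM$ preserving the forms. This map is
homotopic to $d\iota$ through injective bundle maps, because the Stiefel
manifold of four-frames in $\R^{\dim M}$ is $3$-connected. Thus $B$ embeds
symplectically into $M$. The normal bundle has $c_1=0$ and is again
trivial. By the symplectic neighborhood theorem, $M$ contains a copy of a
neighborhood $U$ of $\{z=0,\ p=0\}$ in $\R^{2l}\times B$, where
$2l=\dim M-4$.

Multiply the symplectic forms by a large constant $\Lambda$. This does not
affect $\AP_H$ for any $H$. Use $\sqrt\Lambda\,z$ as the new coordinate on
$\R^{2l}$, and set $x=\sqrt\Lambda\,p$. Then $(B,x)$ is a Zehnder pair and
$U\supset\{H_0\leq2\}$. Let $H$ be the function constructed in Section
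\ref{sec:plug}. Choose a smooth function $\phi$ which is the identity on
$(-\infty,1/2]$, has positive derivative on $(-\infty,1)$, and is constant
on $[1,\infty)$. Then $\phi\circ H$ extends by a constant to $M$ and has
the same aperiodic values as $H$. Their closure still consists of regular
values. \qed

\subsection{Proof of Proposition \ref{prop:upper}}
Write $p=(z,x)\in\R^2\times\R$. Let $E\in\AP_H$, and let $S\subset\R^3$ be
a connected component of $\{h=E\}$. As in Step 3 of Section \ref{sec:plug},
the flow of $H$ projects to a flow on the closed surface $S$ which
preserves the slices $S_c=S\cap\{x=c\}$. Every closed orbit on $S$ has
non-zero drift. (Closed orbits with zero drift are the extremal sections of
a Fermi surface, familiar from the theory of metals; cf.\ \cite{On}.) At a
fixed point, $d_zh=0$, and hence $\p_xh\neq0$. We call the sign of $\p_xh$
the sign of the fixed point.

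We claim that some slice contains fixed points of both signs. Assume the
contrary, and assign a sign to every $y\in S$ as follows. If $y$ lies on a
non-constant closed orbit, take the sign of the drift. Otherwise, $y$ is
fixed, or its orbit is a non-compact component of the regular part of its
slice and so approaches the set of fixed points. In this case, take the
common sign of the fixed points in the slice.

This sign is locally constant. Near a non-constant closed orbit this is
clear. Let $y\in S_c$ be a point of the second kind, say of positive sign.
Choose an open neighborhood $U\subset S$ of the fixed points in $S_c$ on
which $\p_xh\geq\delta>0$. For $c'$ near $c$, the set
$S_{c'}\smallsetminus U$ is covered by a fixed finite family of flow boxes,
each meeting every slice in at most one arc. Hence all fixed points in
$S_{c'}$ are positive, and a closed orbit in $S_{c'}$ spends a uniformly
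bounded time outside $U$ during its minimal period.

On the other hand, the orbit of a point $y'$ stays in $U$ for an
arbitrarily long interval of time, once $y'$ is close enough to $y$. If
this orbit is closed, it either lies in $U$ or spends a long part of each
period there. Either way its drift is positive. So all points near $y$ have
positive sign.

It follows that the sign is constant on $S$. However, $\nabla h$ points
everywhere into, or everywhere out of, the domain bounded by $S$. So the
points of $S$ where $x$ is maximal and minimal are fixed points of opposite
signs. This contradiction proves the claim.

Let $(z_+,x)$ and $(z_-,x)$ be fixed points of opposite signs. Choose
$\lambda\in(0,1)$ with
$\lambda\,\p_xh(z_+,x)+(1-\lambda)\,\p_xh(z_-,x)=0$. Then
$(z_+,z_-,x,\lambda)$ is a critical point, with critical value $E$, of the
$C^r$-function
$$
\lambda\,h(z_+,x)+(1-\lambda)\,h(z_-,x)
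$$
on $\R^6$. By \cite[Theorem 3.4.3]{Fe}, the critical values of a real
$C^r$-function on $\R^m$ form a set of zero $(m/r)$-dimensional Hausdorff
measure. The proposition follows. \qed

\end{document}
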